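# A short proof of the Gopi–Guruswami theorem on maximally recoverable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopi and Guruswami constructed maximally recoverable local reconstruction codes over fields of size $(O(\max\{r,n/r\}))^{\min\{h,r-a\}}$. Their proof eliminates the local checks by Schur complements and then applies the Lam–Leroy theorem on roots of skew polynomials. We replace both steps by one half-page induction, which compares a codeword with a twisted Frobenius conjugate of itself. The proof uses only basic facts about finite fields and the Vandermonde determinant. We also treat the smallest base field allowed by the theorem. There the original construction needs a repair and, for $h=1$, the original statement needs an exception.

## 1. Introduction

### The theorem

Fix integers $g\ge1$, $0\le a<r$ and $1\le h\le g(r-a)$, and put $n=gr$. We write a word of length $n$ as $c=(c_{ij})$, with $1\le i\le g$ and $1\le j\le r$. Its $i$-th *group* is the vector $c_i=(c_{i1},\dots,c_{ir})^T$.

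An $(n,r,h,a,q)$ *local reconstruction code* (LRC) is the solution space over $\mathbb F_q$ of a system

$$A_ic_i=0\quad(1\le i\le g),\qquad \sum_{i=1}^g B_ic_i=0,$$

where each $A_i$ is an $a\times r$ matrix and each $B_i$ is an $h\times r$ matrix. It is *maximally recoverable* (MR) if the following hold (see [GG, Proposition 1.2]).

* **(M1)** Any $a$ columns of each $A_i$ are linearly independent.
* **(M2)** No nonzero codeword is supported within a set made of $a$ positions from each group and $h$ further positions.

**Theorem 1.** *Let $q_0\ge\max\{g+1,r-1\}$ be a prime power, and let $q=q_0^{\min\{h,r-a\}}$. There is an explicit $(n,r,h,a,q)$-MR LRC, except possibly when*

$$h=1,\qquad q_0=r-1,\qquad 1\le a\le r-2. \tag{$*$}$$

*In case $(*)$, such a code exists if and only if a linear $[q_0+2,a+1]$ MDS code over $\mathbb F_{q_0}$ exists. It can then be written down from that MDS code.*

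As in [GG], "explicit" means that the checks are given by formulas in a generator of $\mathbb F_q^*$. Taking $q_0$ to be the least power of $2$ with $q_0\ge\max\{g+1,r\}$ avoids $(*)$. This gives, for all parameters,

$$q\le\bigl(2\max\{r,n/r\}\bigr)^{\min\{h,r-a\}}.$$

Theorem 1 is the main theorem of Gopi and Guruswami [GG, Theorem 1.3], except that they do not single out $(*)$. The exception is necessary: their hypotheses allow an $(8,4,1,1,3)$-MR LRC, and Section 4 shows that none exists. So Theorem 1 provides a code in every case of the original statement in which one exists.

### Previous results and proofs

Martínez-Peñas and Kschischang [MK] obtained the exponent $r-a$, using linearized Reed–Solomon codes [M18]. Cai, Miao, Schwartz and Tang [CMST] obtained the exponent $h$ for $q_0\ge\max\{g+1,r+1\}$. Independently, and with essentially the same parity-check matrix, Gopi and Guruswami obtained $\min\{h,r-a\}$.

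The proofs in [GG] and [CMST] both have two stages.

1. For each erasure pattern, block elimination removes the local checks. One shows that the resulting Schur complement is a twisted Moore matrix, and that its evaluation points in each block are independent over $\mathbb F_{q_0}$.
2. Such a matrix is nonsingular, by the theory of skew polynomials of Lam and Leroy [L, LL].

For the second stage, [GG, Section 2 and Appendices B–C] develops skew evaluation, conjugacy classes, centralizers, a product rule and a root-counting theorem. The paper [CMST] instead quotes the maximum sum-rank distance property of linearized Reed–Solomon codes. Other treatments of these matrices quote Lam's rank theorem [M20] or work in a skew polynomial ring [N]. The 2026 survey [BG] also explains the result through skew polynomials, and refers to [GG, CMST] for the details. I know of no simpler proof than these.

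### What is new

The main contribution is the proof in Section 3, which needs neither stage. For $q_0\ge r$ it verifies exactly the code of [GG], and Sections 2 and 3 are the whole argument. The construction itself is due to [GG, CMST], building on [MK].

The proof adapts the Dedekind–Artin device from Galois theory [A]: normalize a linear relation, conjugate it, and subtract to get a shorter relation. We apply this device to a whole codeword. It preserves all the local checks, loses one global check, and removes at least one nonzero symbol. This is exactly the trade-off that (M2) requires.

Section 4 supplies the local matrices for the endpoint $q_0=r-1$, correcting the choice made in [GG].

## 2. The code

Let $q_0\ge g+1$ be a prime power and let $m\ge1$. Put $F=\mathbb F_{q_0}$ and $K=\mathbb F_{q_0^m}$, and let $\gamma$ generate $K^*$. We use two standard facts:

* The map $x\mapsto x^{q_0}$ is an automorphism of $K$ with fixed field $F$.
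* The elements $1,\gamma,\dots,\gamma^{m-1}$ form a basis of $K$ over $F$.

Call a matrix *$t$-independent* if every set of at most $t$ of its columns is linearly independent. For a matrix with entries in $F$, this means the same over $F$ as over $K$. A *seed* is a pair of matrices $A\in F^{a\times r}$ and $P\in F^{m\times r}$ such that

$$A\text{ is }a\text{-independent}\qquad\text{and}\qquad \begin{pmatrix}A\\P\end{pmatrix}\text{ is }(a+h)\text{-independent}. \tag{1}$$

For Theorem 1 we take $m=\min\{h,r-a\}$. Then $a+m=\min\{a+h,r\}$, so the second condition just says that any $a+m$ columns are independent. If $q_0\ge r$, choose distinct $\alpha_1,\dots,\alpha_r\in F$. The Vandermonde determinant shows that

$$A=(\alpha_j^s)_{0\le s<a,\ 1\le j\le r},\qquad P=(\alpha_j^{a+s})_{0\le s<m,\ 1\le j\le r} \tag{2}$$

is a seed.

Given any seed, define coefficients in $K$ and linear forms $S_0,S_1,\dots$ on $K^n$ by

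$$b^{(0)}_{ij}=\sum_{s=0}^{m-1}P_{sj}\gamma^s,\qquad b^{(\ell+1)}_{ij}=\gamma^i\bigl(b^{(\ell)}_{ij}\bigr)^{q_0},\qquad S_\ell(c)=\sum_{i,j}b^{(\ell)}_{ij}c_{ij}. \tag{3}$$

For $0\le k\le h$, let

$$C_k=\{c\in K^n:\ Ac_i=0\text{ for all }i,\ \text{ and }\ S_\ell(c)=0\text{ for }0\le\ell<k\}.$$

Our code is $C_h$. It is an $(n,r,h,a,q_0^m)$-LRC, and it satisfies (M1) by (1).

## 3. The proof

Write $\operatorname{wt}$ for Hamming weight, and define the *excess* of a word by

$$e(c)=\sum_{i=1}^g\max\{\operatorname{wt}(c_i)-a,\ 0\}.$$

A word supported within a set as in (M2) has excess at most $h$. So (M2) follows from the case $k=h$ of the next statement.

**Proposition 2.** *For any seed and any $0\le k\le h$, every nonzero $c\in C_k$ has $e(c)>k$.*

*Proof.* We use induction on $k$. Since $A$ is $a$-independent, every nonzero group of a word in $C_0$ has weight greater than $a$. This proves the case $k=0$.

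Let $k\ge1$, and suppose that $c\in C_k$ is nonzero with $e(c)\le k$. Scale $c$ so that some entry $c_{uv}$ equals $1$. Define $d\in K^n$ by

$$d_{ij}^{\,q_0}=\gamma^{i-u}c_{ij}.$$

Then $d$ has the same support as $c$, and $d_{uv}=1$.

*Step 1: $d=c$.* Since $A$ has entries in $F$, and by (3),

$$\Bigl(\sum_jA_{sj}d_{ij}\Bigr)^{q_0}=\gamma^{i-u}\sum_jA_{sj}c_{ij},\qquad\quad S_\ell(d)^{q_0}=\gamma^{-u}S_{\ell+1}(c).$$

Hence $d\in C_{k-1}$, and so $c-d\in C_{k-1}$. The support of $c-d$ lies in that of $c$ and omits $(u,v)$. As $\operatorname{wt}(c_u)>a$, it follows that $e(c-d)\le e(c)-1\le k-1$. By induction, $c-d=0$. That is,

$$c_{ij}^{\,q_0}=\gamma^{i-u}c_{ij}\qquad\text{for all }i,j. \tag{4}$$

*Step 2: $c$ vanishes outside group $u$, and $c_u\in F^r$.* Write a nonzero entry as $c_{ij}=\gamma^t$. By (4),

$$(q_0-1)t\equiv i-u\pmod{q_0^m-1},$$

so $q_0-1$ divides $i-u$. Since $|i-u|<g\le q_0-1$, we get $i=u$. For $i=u$, equation (4) reads $c_{uj}^{q_0}=c_{uj}$, so $c_{uj}\in F$.

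*Step 3: contradiction.* By Step 2,

$$0=S_0(c)=\sum_{s=0}^{m-1}(Pc_u)_s\,\gamma^s,$$

and all the coefficients $(Pc_u)_s$ lie in $F$. Hence $Pc_u=0$. We also have $Ac_u=0$ and $0<\operatorname{wt}(c_u)\le a+k\le a+h$. This contradicts (1). ∎

Thus **every seed gives an $(n,r,h,a,q_0^m)$-MR LRC.** With the seed (2), this proves Theorem 1 for $q_0\ge r$, and hence the asymptotic bound.

## 4. The endpoint $q_0=r-1$

Let $r=q_0+1$ and $m=\min\{h,r-a\}$. Proposition 2 still applies, so to construct a code we only need a seed.

### The case $m\ge2$

For $1\le t\le r$, let $W_t$ be the $t\times r$ matrix with the columns $(1,\alpha,\dots,\alpha^{t-1})^T$ for $\alpha\in F$, followed by $(0,\dots,0,1)^T$. Each $t\times t$ minor is a Vandermonde determinant of order $t$ or $t-1$. So $W_t$ is $t$-independent.

Let $p$ be the minimal polynomial of $\gamma$ over $F$. It is monic and irreducible of degree $m\ge2$, so it has no root in $F$. Form the $(a+m)\times r$ matrix with the columns

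$$\bigl(1,\alpha,\dots,\alpha^{m-1},\ p(\alpha),\alpha p(\alpha),\dots,\alpha^{a-1}p(\alpha)\bigr)^T\qquad(\alpha\in F),$$

followed by $(0,\dots,0,1)^T$. Let $P$ be its first $m$ rows and $A$ its last $a$ rows.

The polynomials listed are monic of degrees $0,1,\dots,a+m-1$. So the whole matrix equals $LW_{a+m}$ for a lower unitriangular matrix $L$, and it is $(a+m)$-independent. If $a\ge1$, then $A$ is $W_a$ with its first $q_0$ columns multiplied by the nonzero scalars $p(\alpha)$, so $A$ is $a$-independent. If $a=0$, that condition is empty. Thus $(A,P)$ is a seed.

This way of nesting extended Reed–Solomon codes is known; see for example [EJKL]. The matrices at the end of [GG, Section 3.1] use $x^m$ in place of $p$. When $q_0=r-1$, the point $\alpha=0$ has to be used, and that choice gives $A$ a zero column.

### The case $m=1$

Here $(A,P)$ is a seed exactly when all maximal minors of the $(a+1)\times(r+1)$ matrix

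$$\begin{pmatrix}A&0\\P&1\end{pmatrix} \tag{5}$$

are nonzero. Indeed, the minors that use the last column give the first condition in (1), and the other minors give the second.

By definition, an $[r+1,a+1]$ MDS code is generated by a matrix of this size with all maximal minors nonzero. Row operations bring any such matrix to the form (5). So a seed exists if and only if an $[r+1,a+1]$ MDS code over $F$ exists.

For $a=0$, use the repetition code. For $a=r-1$, use the code of words with coordinate sum zero. Otherwise $1\le a\le r-2$, so $m=1$ forces $h=1$ and we are in case $(*)$.

In case $(*)$, a $[q_0+2,a+1]$ MDS code gives a seed, and hence an MR LRC. Conversely, in any MR LRC over $F$ with $h=1$, the pair $(A_1,B_1)$ is a seed. The first condition in (1) follows from (M1). For the second, a nonzero vector of weight at most $a+1$ killed by $A_1$ and $B_1$ could be padded with zeros to give a codeword violating (M2). This completes the proof of Theorem 1. ∎

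When $a=1$, case $(*)$ would require $q_0+2$ pairwise independent vectors in $F^2$. But $F^2$ has only $q_0+1$ lines through the origin. In particular, there is no $(8,4,1,1,3)$-MR LRC. The link between codes with $h=1$ and MDS codes of length $r+1$ is due to Horlemann-Trautmann and Neri [HN].

## 5. Remarks

**Why the proof is shorter.** The root-counting theorem in [GG, Appendix C] is also proved by induction, by splitting a linear factor off a skew polynomial. That operation moves the evaluation points. Their independence must then be proved again, both inside and outside the conjugacy class of the factor. In Proposition 2 the coefficients of the checks stay fixed and the codeword changes, so we only have to track its support. The local checks survive each step, so they never have to be eliminated.

**The second construction of [GG].** Proposition 2 also gives the construction for $a=1$ in [GG, Theorem 1.5]. Suppose an $[r,r-s]$ code over $F$ has distance at least $\min\{h,r-1\}+2$, and has a parity-check matrix containing a row of full weight. Let $A$ be that row and let $P$ be the other $s-1$ rows. Any $\min\{h+1,r\}$ columns of the parity-check matrix are independent, so $(A,P)$ is a seed with $m=s-1$. For $q_0\ge g+1$ we obtain an $(n,r,h,1,q_0^{s-1})$-MR LRC.

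## References

[A] E. Artin, *Galois Theory*, 2nd ed., Notre Dame Mathematical Lectures 2, 1944.

[BG] J. Brakensiek and V. Guruswami, Maximal recoverability: a nexus of coding theory, arXiv:2602.22042, 2026.

[CMST] H. Cai, Y. Miao, M. Schwartz and X. Tang, A construction of maximally recoverable codes with order-optimal field size, *IEEE Trans. Inform. Theory* 68 (2022), 204–212; arXiv:2011.13606.

[EJKL] M. F. Ezerman, S. Jitman, H. M. Kiah and S. Ling, Pure asymmetric quantum MDS codes from CSS construction: a complete characterization, *Int. J. Quantum Inf.* 11 (2013).

[GG] S. Gopi and V. Guruswami, Improved maximally recoverable LRCs using skew polynomials, *IEEE Trans. Inform. Theory* 68 (2022); arXiv:2012.07804. Statements and numbering refer to the arXiv version.

[HN] A.-L. Horlemann-Trautmann and A. Neri, A complete classification of partial-MDS (maximally recoverable) codes with one global parity, *Adv. Math. Commun.* 14 (2020), 69–88; arXiv:1707.00847.

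[L] T. Y. Lam, A general theory of Vandermonde matrices, *Expo. Math.* 4 (1986), 193–215.

[LL] T. Y. Lam and A. Leroy, Vandermonde and Wronskian matrices over division rings, *J. Algebra* 119 (1988), 308–336.

[M18] U. Martínez-Peñas, Skew and linearized Reed–Solomon codes and maximum sum rank distance codes over any division ring, *J. Algebra* 504 (2018), 587–612.

[M20] U. Martínez-Peñas, A general family of MSRD codes and PMDS codes with smaller field sizes from extended Moore matrices, arXiv:2011.14109.

[MK] U. Martínez-Peñas and F. R. Kschischang, Universal and dynamic locally repairable codes with maximal recoverability via sum-rank codes, *IEEE Trans. Inform. Theory* 65 (2019), 7790–7805.

[N] A. Neri, Twisted linearized Reed–Solomon codes: a skew polynomial framework, arXiv:2105.10451.
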